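\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\nrm}{\trianglelefteq}
\newcommand{\ov}{\overline}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\title{Transitive Fusion Systems on Finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A saturated fusion system on a finite $p$-group $S$ is transitive if it fuses all non-identity elements. We prove the conjecture of K\"ulshammer, Navarro, Sambale and Tiep that $S$ is then elementary abelian or extraspecial of order $p^3$. Hence there are exactly six transitive fusion systems on non-abelian groups. Along the way, we describe the non-normal essential subgroups of any saturated fusion system on a group of exponent $p\ge5$.
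\end{abstract}

\maketitle

\section{Introduction}

A \emph{saturated fusion system} $\F$ on a finite $p$-group $S$ is a category of subgroups of $S$ that imitates conjugation in a finite group with Sylow $p$-subgroup $S$. It is \emph{realizable} if it comes from such a group, and \emph{exotic} otherwise. We call $\F$ \emph{transitive} if any two non-identity elements of $S$ are $\F$-conjugate.

A conjecture originating in the work of K\"ulshammer, Navarro, Sambale and Tiep \cite{KNST} predicts which groups support a transitive fusion system (see \cite[Conjecture 1.1]{HKKS}). In this paper, we prove it.

\begin{theorem}\label{main}
Let $\F$ be a transitive saturated fusion system on a finite $p$-group $S$. Then $S$ is elementary abelian or extraspecial of order $p^3$.
\end{theorem}

\begin{theorem}\label{six}
Up to isomorphism, there are exactly six transitive saturated fusion systems on non-abelian $p$-groups. They are the $3$-fusion systems of ${}^2\mathrm F_4(2)'$ and $\mathrm J_4$, the $5$-fusion system of $\mathrm{Th}$, and the three exotic systems of Ruiz and Viruel on $7^{1+2}_+$.
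\end{theorem}

\noindent Both are proven as Theorem \ref{final}.

The conjecture was proved for realizable systems in \cite{KNST}, and for fusion systems of blocks by H\'ethelyi, Kessar, K\"ulshammer and Sambale \cite{HKKS}. Both proofs apply the classification of finite simple groups to an ambient group, which an exotic system does not have. For arbitrary systems, the known cases restrict $S$. Groups of order $p^3$ are covered by Ruiz and Viruel \cite{RV}, and groups of class two by van Beek \cite{vB}. A further class is treated in \cite{TF}. For $p=2$ the conjecture is trivial, and Henke \cite{Hen14} proved more: $S$ is abelian whenever every element is conjugate into $Z(S)$.

Our task is therefore to bound the nilpotency class of $S$. The idea comes from Gautam \cite[Lemma 3.2 and Theorem 3.6]{Gau}, who builds on an argument of Oliver \cite{Oli}. Gautam shows that every essential subgroup is conjugate to the preimage of an element centralizer in a quotient of $S$ by a term of a central series. He uses this to list the possible essential subgroups of a known group. We use it in the opposite direction, on an unknown group. Suppose $y$ has the largest centralizer among the elements outside $Z_n(S)$. Since $y$ must be fused into the centre, its centralizer modulo $Z_{n-1}(S)$ is forced to be conjugate to an essential subgroup (Proposition \ref{key}). This determines $Z_{n+1}(S)$. If $S$ has class at least three, then the process never stops, which is absurd.

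The main difficulty lies with essential subgroups that are not normal in $S$. We describe them by a pushing-up argument in the tradition of Baumann, Niles and Stellmacher (see \cite{Ste}), using the measure of Chermak and Delgado \cite{CD}. We then climb their normalizer towers, much as Grazian does for pearls \cite{Gra}. We use the classification of finite simple groups for automizers, but no computer calculations.

Section \ref{sec:back} contains background. Section \ref{sec:lin} treats the linear groups that occur as automizers, and Section \ref{sec:ess} the essential subgroups of groups of exponent $p$. Section \ref{sec:five} deals with $p\ge5$. Section \ref{sec:three} deals with $p=3$ and completes the classification.

Maps act on the right, and our terminology follows \cite{AKO} and \cite{Gor}. We abbreviate $[x,y,\dots,y]$, with $k$ copies of $y$, to $[x,{}_ky]$. The prime $p$ is odd until Theorem \ref{final}.

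\section{Background}\label{sec:back}

\subsection{Group Theory}
Coprime action and the Frattini argument are used without reference. Call a module in characteristic $p$ \emph{short} if it is annihilated by $(x-1)^{p-1}$ for every $p$-element $x$. In a group of exponent $p$, the law $(xv)^p=1$ shows that every abelian section is short for its normalizer.

\begin{lemma}\label{short}
Let $x$ be a $p$-element of a group acting faithfully on a short module.
\begin{enumerate}
\item If $x$ permutes the summands of a direct decomposition, then it fixes each of them. If $x$ is semilinear over a finite field, then it is linear.
\item Suppose $x$ normalizes a $p'$-subgroup $R$ and $[R,x]\ne1$. Then $p$ is a Fermat prime and $R$ is non-abelian of even order. If $R$ is a $2$-group, then $[R,x]$ is special. If $[R,x]$ is extraspecial, then it has order $2(p-1)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
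If (1) fails, then there is a free $\langle x\rangle$-submodule. The first claim of (2) is \cite[Theorem B]{HH}, and the second then follows from \cite[24.7]{Asc}. If $[R,x]=2^{1+2k}$, then its faithful absolutely irreducible module has dimension $2^k$. As an $\langle x\rangle$-module, it is the sum of a free module and one of dimension $1$ or $p-1$ \cite{HH}. So $2^k=p-1$.
\end{proof}

\begin{lemma}\label{exp}
Let $P$ be a finite group of exponent $p$.
\begin{enumerate}
\item If $P=P_1\times\dots\times P_k$ with each $P_i$ indecomposable, then $\Aut(P)$ permutes the subgroups $P_iZ(P)$.
\item If $P$ is metabelian and $2$-generated, then $P$ has class at most $p-1$.
\item If $p=3$, then $P$ has class at most $3$, and $[x,y,z]$ is trilinear and alternating.
\end{enumerate}
\end{lemma}
\begin{proof}
See \cite[I.12]{Hup}, \cite{MW} and \cite[III.6]{Hup} respectively.
\end{proof}

For $H\le T$, set $m(H):=|H||C_T(H)|$. Call $H$ \emph{extremal} if $m(H)$ is as large as possible.

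\begin{lemma}[Chermak--Delgado]\label{cd}
We have $m(H)m(K)\le m(H\cap K)\,m(\langle H,K\rangle)$. Equality implies $\langle H,K\rangle=HK$ and $C_T(H\cap K)=C_T(H)C_T(K)$. Extremal subgroups are closed under products, intersections and centralizers, and satisfy $C_T(C_T(H))=H$. The largest one, $M(T)$, is characteristic and self-centralizing. If $H\cap M(T)$ is extremal and self-centralizing, then $M(H)=H\cap M(T)$.
\end{lemma}
\begin{proof}
See \cite{CD} or \cite[Section 1G]{Isa}. In the last statement the maximal measures in $H$ and $T$ agree, so $M(H)$ is extremal in $T$.
\end{proof}

Fix a generator $\omega$ of $\FF_p^\times$. An automorphism $\sigma$ has \emph{weight} $i\in\mathbb Z/(p-1)$ on an element, or on an abelian section, if it acts there as $x\mapsto x^{\omega^i}$.

\begin{lemma}\label{wt}
Let $\sigma$ be an automorphism of order $p-1$ of a finite group of exponent $p$. An element of weight $i$ in a $\sigma$-invariant section lifts to an element of weight $i$. If $x$ and $y$ have weights $i$ and $j$ and do not commute, then the weight $i+j$ occurs in $\langle x,y\rangle'$.
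\end{lemma}
\begin{proof}
It suffices to lift through a central subgroup. The map $x\mapsto(x\sigma)^{\omega^{-i}}$ is then an affine map of $p'$-order on a coset, so it has a fixed point. For the second claim, consider $\gamma_2/\gamma_3$ of $\langle x,y\rangle$.
\end{proof}

\begin{lemma}\label{spe}
Let $L=O^{p'}(L)$ have a strongly $p$-embedded subgroup, and a Sylow $p$-subgroup $T$ of exponent $p$ with $|T|>p$. Then $L/O_{p'}(L)$ is one of the following: $\mathrm L_2(p^a)$, $\mathrm U_3(p^a)$ or $\Alt(2p)$; $\mathrm L_3(4)$ or $\mathrm M_{11}$ with $p=3$; ${}^2\mathrm F_4(2)'$, $\mathrm{McL}$ or $\mathrm{Fi}_{22}$ with $p=5$; or $\mathrm J_4$ with $p=11$. In each case $N_L(T)$ is irreducible on $T/T'$.
\end{lemma}
\begin{proof}
See \cite[Section 7.6]{GLS} and \cite{Atlas}.
\end{proof}

\subsection{Fusion Systems}
Let $\F$ be a saturated fusion system on $S$. For $P\le S$, set $L_P:=O^{p'}(\Aut_\F(P))$. We use the following facts from \cite{AKO} freely. If $P$ is fully normalized, then every element of $\Aut_\F(P)$ normalizing $\Aut_S(P)$ extends to $N_S(P)$. If $P$ is also centric, then $N_\F(P)$ has a \emph{model}, that is, it is realized by a finite group $G$ with $P\nrm G$ and $C_G(P)\le P$. If $P\nrm S$, then $N_\F(P)/P$ is saturated.

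\begin{theorem}[Alperin--Goldschmidt]\label{ag}
Every morphism in $\F$ is a composite of restrictions of elements of $\Aut_\F(S)$ and of the groups $L_E$ with $E$ essential.
\end{theorem}
\begin{proof}
This follows from \cite[Theorem I.3.5]{AKO}, the Frattini argument and downward induction on $|E|$.
\end{proof}

\begin{theorem}[Henke]\label{henke}
Let $E$ be essential, and let $W$ be an elementary abelian $\Aut_\F(E)$-invariant section of $E$ whose centralizer in $N_S(E)$ is $E$. Suppose some elementary abelian $1\ne A\le\Out_S(E)$ satisfies $|W:C_W(A)|\le|A|$. Then $L_E$ induces $\SL_2(r)$ on $W$ for some power $r$ of $p$, and $W/C_W(L_E)$ is a natural module.
\end{theorem}
\begin{proof}
This is \cite[Theorem 5.6]{Hen10}, in the form given in \cite[Section 3]{vB}.
\end{proof}

\section{Some subgroups of $\mathrm{GL}_n(p)$}\label{sec:lin}

In this section $p\ge5$.

\begin{proposition}\label{struct}
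Let $G=O^{p'}(G)$ have $O_p(G)=1$ and a faithful short $\FF_p$-module. Then $G$ is a central product $K_1\cdots K_mH$, where each $K_i$ is quasisimple of Lie type in characteristic $p$ and $H$ has abelian Sylow $p$-subgroups. Every composition factor of order divisible by $p^2$ arises from a component.
\end{proposition}
\begin{proof}
By Lemma \ref{short}(2), a $p$-element centralizes every abelian $p'$-subgroup that it normalizes. In particular, it normalizes every component. Moreover, $G$ has no section $R\rtimes C_p$ with non-trivial action, where $R$ is a $p'$-group and either $|R|$ is odd or $p$ is not a Fermat prime. Hence $G$ involves neither $C_3\wr C_p$, nor $\mathrm L_p(s)$, nor $\mathrm U_p(s)$. For the last two, take $|R|$ to be a primitive prime divisor of the order of a Coxeter torus.

Let $K$ be a component which is not of Lie type in characteristic $p$. We claim that $K$ has abelian Sylow $p$-subgroups. If $K/Z(K)$ is alternating, then its degree is less than $3p$, and the claim holds. Suppose it is of Lie type. If $p$ divided the order of the Weyl group of the ambient algebraic group, then $K$ would involve some $\mathrm L_p(s)$ or $\mathrm U_p(s)$. So it does not, and the claim follows from \cite[4.10.2]{GLS}. In this case $K$ also has no outer diagonal automorphism of order $p$.

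The sporadic groups with non-abelian Sylow $p$-subgroups are $\mathrm{Ru}$ for $p=5$ and those in the following table, which have the forbidden sections shown \cite{Atlas}.
\[
\begin{array}{c|l|c}
p&\text{Groups}&\text{Section}\\ \hline
5&\mathrm{HS},\ \mathrm{McL},\ \mathrm{Co}_1,\ \mathrm{Co}_2,\ \mathrm{Co}_3,\ \mathrm{HN},\ \mathrm{Ly},\ \mathrm B,\ \mathrm M&11:5\\
5&\mathrm{Th}&31:5\\
7&\mathrm{He},\ \mathrm{O'N},\ \mathrm{Fi}_{24}',\ \mathrm M&2^3:7\\
11&\mathrm J_4&23:11\\
13&\mathrm M&3^3:13
\end{array}
\]
Both $\mathrm{Ru}$ and its double cover contain ${}^2\mathrm F_4(2)'$, whose Schur multiplier is trivial. That group has a $2$-subgroup $R=[R,x]$ of class $3$ with $x$ of order $5$ \cite{Par}, contrary to Lemma \ref{short}(2). This proves the claim.

A $p$-element inducing an outer automorphism on a component must now induce a field automorphism \cite[4.9.1]{GLS}. It then acts non-trivially on an abelian $p'$-subgroup, namely a Cartan subgroup in characteristic $p$ and the centre of a root subgroup otherwise. This is impossible. So $G=E(G)C$, where $C:=C_G(E(G))$.

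Let $Q$ be the image of $O_2(G)$ on a composition factor of the module over $\ov\FF_p$. By Lemma \ref{short}(1), $G$ is primitive on this factor. So the characteristic abelian subgroups of $Q$ are scalar. By P.~Hall's theorem \cite[5.4.9]{Gor}, $Q$ is scalar or is the central product of a scalar group and an extraspecial group. By Lemma \ref{short}(2), $[Q/Z(Q),x]$ is trivial or $\langle x\rangle$-irreducible for each $p$-element $x$. Thus $C_p\times C_p$ cannot act faithfully on $Q$ as a group of automorphisms induced by $G$.

Since $G$ centralizes the odd part of $F(G)$, it follows that $G/C_G(F(G))$ embeds in a direct product of groups whose orders are not divisible by $p^2$. As $C_C(F(G))\le F(G)$, the result follows.
\end{proof}

A $p$-subgroup $P$ of $G$ is \emph{radical} if $P=O_p(N_G(P))$.

\begin{corollary}\label{radical}
Let $G$ be a finite group with $C_G(O_p(G))\le O_p(G)$, whose Sylow $p$-subgroups have exponent $p$. Then a radical $p$-subgroup of $G$ is normal in every Sylow $p$-subgroup containing it.
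\end{corollary}
\begin{proof}
Proposition \ref{struct} applies to $O^{p'}(G)/O_p(G)$, acting on the Frattini quotient of $O_p(G)$. A radical subgroup of the central product is a product of radical subgroups of the factors. In $K_i$ these are the unipotent radicals of parabolic subgroups, by the Borel--Tits theorem, and they have the stated property. In $H$ the property is trivial.
\end{proof}

\begin{corollary}\label{auto}
Let $E$ be essential in a saturated fusion system on a group $S$ of exponent $p$. Then $|\Out_S(E)|=p$ or $L_E/\Inn(E)$ is quasisimple. So if an element of $N_S(E)\setminus E$ centralizes an $L_E$-invariant section of $E$, then so does $O^p(L_E)$.
\end{corollary}
\begin{proof}
Combine Lemma \ref{spe} with Proposition \ref{struct}. In either case, every proper normal subgroup of $L_E/\Inn(E)$ is a $p'$-group.
\end{proof}

\begin{lemma}\label{hering}
Let $G$ have order divisible by $p$ and act faithfully on a short $\FF_p$-module $W$. Suppose either that $G$ is transitive on the non-zero vectors, or that $G=O^{p'}(G)$ is irreducible with all orbits of $p'$-length. Then $O^{p'}(G)$ is $\SL_k(r)$ or $\Sp_k(r)$, and $W$ is its natural module.
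\end{lemma}
\begin{proof}
By Lemma \ref{short}(1), $G\not\le\Gamma\mathrm L_1(|W|)$, and $G$ is primitive in the second case. For $p\ge5$, a primitive group of order divisible by $p$ with all orbits of $p'$-length is transitive or lies in $\Gamma\mathrm L_1(|W|)$ \cite[Theorem 1]{GLPST}. Now apply Hering's list of transitive linear groups \cite[Appendix 1]{Lie}.
\end{proof}

\section{Essential subgroups of a group of exponent $p$}\label{sec:ess}

In this section $p\ge5$, the groups $S$ and $T$ have exponent $p$, and $\F$ is a saturated fusion system on $S$.

\begin{definition}
Let $E\nrm T$ and $L=O^{p'}(L)\le\Aut(E)$. The pair $(E,L)$ is \emph{natural} in $T$ if $E=C_T(Z(E))$, the group $\Aut_T(E)$ is a Sylow $p$-subgroup of $L$, and
\[Z(E)=U\times C_{Z(E)}(L),\]
where $L$ acts on $U$ as $\SL_2(r)$ on its natural module. It is \emph{strictly natural} if also $U=Z(E)$. A subgroup $E$ of $S$ is (strictly) natural if $(E,L_E)$ is.
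\end{definition}

For a natural pair we have $|T:E|=r$ and $m(E)=m(T)$. If an element of $T\setminus E$ centralizes an $L$-invariant section of $E$, then so does $O^p(L)$. We write $\tau$ for a $2$-element of $L$ that inverts $U$.

\begin{lemma}\label{nat}
Let $(E,L)$ be natural in $T$, and set $M:=M(T)$.
\begin{enumerate}
\item Suppose $U\le A\le E$ is $L$-invariant, and $O^p(L)$ centralizes $A/U$ and $E/C_E(A)$. Then $\tau$ commutes with $L$ on $A$, and $A=U\times C_A(\tau)$ with $C_A(\tau)\nrm T$. In the strict case, $A=U$. This applies to $A=E$ whenever $[E,s]\le Z(E)$ for some $s\in T\setminus E$.
\item We have $M\cap E=M(E)$. In the strict case, $M\le E$ or $M=T$.
\item Let $(E_2,L_2)$ also be natural, with module $U_2\le E$. Suppose that $M\not\le E$, $M\not\le E_2$ and $M\cap E\ne M\cap E_2$. Then $L$ centralizes $[U_2,T]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Work in the group induced on $A$. There $O^p(L)$ commutes with $\Aut_E(A)$. Also $C_{O^p(L)}(U)$ is a normal $p$-subgroup, so it lies in $\Aut_E(A)$. Thus $\langle\tau\rangle\times\Aut_E(A)$ is normal, and $\tau$ is a central involution. In the strict case $C_A(\tau)\cap Z(T)=1$, so $C_A(\tau)=1$.

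(2) By Lemma \ref{cd}, we may assume $M\not\le E$. Then $C_T(EM)=Z(T)$, so $m(EM)\le m(T)=m(E)$. Lemma \ref{cd} now shows that $EM=T$, that $M\cap E$ is extremal, and that
\[A:=C_T(M\cap E)=UZ(M).\]
As $A$ is extremal, $U\le M$. Hence $Z(M)\le E$ and $A\le M\cap E$, so $M\cap E=M(E)$. Since $M$ centralizes $A/U$ and $E/(M\cap E)$, part (1) applies to $A$. In the strict case it gives $A=U$, so $E\le M$ and $M=T$.

(3) Put $M_1:=M\cap E$ and $M_2:=M\cap E_2$, and let $A_i:=C_T(M_i)=Z(M_i)$. Each element of $A_i\setminus Z(M)$ has centralizer $M_i$ in $M$. So $A_1\cap A_2=Z(M)$ and $M_1M_2=M$. Set $B:=A_1A_2\le M_1$ and $D:=[U_2,T]\le Z(T)$. Every $b\in B\setminus A_1$ satisfies $C_{M_1}(b)=C_T(B)$ and $[b,M_1]=D$.

The $L$-conjugates of $B$ are extremal, and no extremal subgroup lies strictly between $A_1$ and any of them. So their product $Y$ satisfies $Y/A_1=B_1/A_1\times\dots\times B_k/A_1$ for certain conjugates $B_j$. Since $Y$ is extremal,
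\[|M_1:C_T(Y)|=|Y:A_1|=\prod_j|M_1:C_T(B_j)|.\]
Thus $M_1$ maps onto $\prod_jM_1/C_T(B_j)$. Hence for $y=b_1\cdots b_k$, the group $[y,M_1]$ is the product of those $[B_j,M_1]$ with $b_j\notin A_1$.

It follows that $Y/A_1$ is the direct product of the non-trivial groups $\{y\in Y:[y,M_1]\le D^*\}/A_1$, as $D^*$ runs over $D^L$. By Lemma \ref{short}(1), $T$ normalizes every $D^*$. So $L$ normalizes $D$. As $T$ centralizes $D$, so does $L$.
\end{proof}

\begin{lemma}\label{cover}
\leavevmode
\begin{enumerate}
\item If $E$ is strictly natural and $E\le F\nrm S$, then $L_F$ normalizes $E$.
\item If $S$ is the union of its strictly natural subgroups, then $M(S)=S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $M(S)=S$. In (1) we may assume $F<S$. The $L_F$-conjugates of $E$ are extremal, and hence so is their product. An extremal subgroup properly containing $E$ has centralizer $Z(S)$, so it equals $S$. This gives (1).

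Now suppose $M:=M(S)<S$, and let $G$ be a model for $N_\F(M)$. By Lemmas \ref{nat}(2) and \ref{cd}, $M$ is characteristic in every strictly natural subgroup $E$ and in all its overgroups. So $E$ is radical in $G$, and (1) follows from Corollary \ref{radical}.

It remains to show that these subgroups $E$ do not cover $S$. Suppose they do. Write $O^{p'}(G)/O_p(G)=K_1\cdots K_mH$ as in Proposition \ref{struct}, and correspondingly $S/O_p(G)=T_1\times\dots\times T_m\times A$. The image of each $E$ is a product of radical subgroups of the factors. Choose $x_i\in T_i$ lying in no unipotent radical properly contained in $T_i$. Considering $x_1\cdots x_ma$, we see that every $a\in A$ lies in some $R\le A$ for which $T_1\cdots T_m\times R$ is the image of a strictly natural $E$.

Let $Y$ be the centre of the preimage of $T_1\cdots T_m$. This is a short $H$-module with $C_Y(A)=Z(S)$. Let $J$ be the augmentation ideal of $\FF_pA$, and let $d$ be maximal with $YJ^d\ne0$. For $i<p$, the powers $(a-1)^i$ span $J^i/J^{i+1}$. So $d\le p-2$, and some $a\in A$ satisfies $0\ne Y(a-1)^d\le Z(S)$. Choose $R$ and $E$ for this $a$. As $H$ has abelian Sylow $p$-subgroups, $O^{p'}(N_H(R))$ centralizes $a$, and so normalizes $Y(a-1)^d$. But it is irreducible on $C_Y(R)=Z(E)>Z(S)$, a contradiction.
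\end{proof}

\begin{lemma}\label{indep}
Let $E$ be an essential subgroup which is characteristic of index $q$ in $S$, and suppose $L_E$ maps onto $\SL_2(q)$. If $F\nrm S$ is essential, then $EF=S$ or $E\le F$.
\end{lemma}
\begin{proof}
We first show that $S'=[E,S]$. This is clear if $q=p$. Otherwise $L_E/\Inn(E)\cong\SL_2(q)$ by Corollary \ref{auto}. A generator of a Cartan subgroup extends to $S$. It has eigenvalues $\lambda^{2p^a+2p^b}$, with $a\ne b$, on $\bigwedge^2(S/E)$, where $\lambda$ generates $\FF_q^\times$.

Its eigenvalues on $E/[E,S]$ have the form $\lambda^{-\mu}$, where $0\le\mu<q$ is the highest weight of a composition factor of $E/\Phi(E)$ over $\ov\FF_p$. By Steinberg's tensor product theorem, such a factor is short only if the base-$p$ digits of $\mu$ sum to at most $p-2$. The digits of $q-1-2p^a-2p^b$ sum to at least $2p-6>p-2$. So the commutator map $\bigwedge^2(S/E)\to E/[E,S]$ vanishes, as required.

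By Lemma \ref{spe}, the normalizer of $F$ in $\Aut_\F(S)$ is irreducible on $S/FS'$. So if $EF\ne S$, then $E\le FS'=F[E,S]$. By nilpotency, $E\le F$.
\end{proof}

We now turn to the non-normal essential subgroups.

\begin{proposition}\label{block}
Let $E$ be essential with $N:=N_S(E)<S$. Then a model for $N_\F(E)$ has a subgroup $X\cong\SL_2(r)$ for which $U:=[E,X]$, $C:=C_E(X)$ and $R:=N\cap X$ satisfy
\[E=UC,\qquad[U,C]=1,\qquad U\cap C=U',\qquad N=E\rtimes R.\]
Moreover, $U/U'$ is a natural module for $X$, and $L_E$ is induced by $EX$.
\end{proposition}
\begin{proof}
Choose $g\in N_S(N)\setminus N$. Let $Y$ be the largest subgroup of $E$ normalized by $g$ and by $\Aut_\F(E)$. Suppose $C_N(Y)\le E$. Then $C_N(Y)\le Y$ by maximality. After applying a morphism defined on $N_S(Y)$, we may assume that $Y$ is fully normalized. Since $E$ is self-normalizing in $EC_S(Y)$, we get $C_S(Y)\le Y$. So $N_\F(Y)$ has a model, in which $E$ is radical. Corollary \ref{radical} shows that $g$ normalizes $E$, a contradiction. Thus $O^p(L_E)$ centralizes $Y$, by Corollary \ref{auto}.

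Put $\ov N:=N/Y$. No non-trivial $g$-invariant subgroup of $\ov E$ is $\Aut_\F(E)$-invariant. Corollary \ref{auto} gives $C_{\ov N}(\ov E)\le\ov E$. As $Z(\ov N)\ne Z(\ov E)$, it also gives $C_{\ov N}(Z(\ov E))=\ov E$. The Thompson subgroup $J(\ov N)$ is not contained in $\ov E$, so Theorem \ref{henke} applies to $Z(\ov E)$. Splitting $Z(\ov E)$ by the central involution, we see that $\ov E$ and the group induced by $L_E$ form a natural pair in $\ov N$. Let $U_0$ be its natural module.

The group $M(\ov N)\cap\ov E=M(\ov E)$ is not $g$-invariant, and in particular $M(\ov N)\not\le\ov E$. Suppose that every $U_0^{g^i}$ lies in $\ov E$. By Lemma \ref{nat}(3), the $p$ conjugates of $[U_0,\ov N]$ under $\langle g\rangle$ generate their direct product. This contradicts Lemma \ref{short}(1). So some $U_0^{g^i}$ is not contained in $\ov E$. As $[\ov E,U_0^{g^i}]\le Z(\ov N)$, Lemma \ref{nat}(1) gives $\ov E=U_0\times C_{\ov E}(\tau)$.

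Let $G$ be $O^{p'}$ of the model. Then $U_0$ is the only non-central $G$-chief factor in $E$, so $G/E\cong\SL_2(r)$. Take $\tau$ to be an involution of $G$. The group $C_E(\tau)$ contains $Y$, so it is normal in $E$ and commutes with $[E,\tau]$. The group $X:=O^p(C_G(\tau))$ centralizes $C_E(\tau)$. It is a perfect central extension of $\SL_2(r)$, so $X\cong\SL_2(r)$ because $p\ge5$. The assertions follow, with $U=[E,\tau]$ and $C=C_E(\tau)$.
\end{proof}

The commutator map on $U/U'=\FF_r^2$ is $X$-invariant. It is therefore the determinant followed by an additive surjection $\FF_r\to U'$. In particular,
\begin{equation}\label{cent}
|C_E(y)|\le|E:U'|\quad\text{for all }y\in E\setminus C.
\end{equation}

\begin{proposition}\label{tower}
Keep the notation of Proposition \ref{block}. Let $V\nrm S$ be an abelian subgroup containing every $x\in S$ with $|C_S(x)|>|E:U'|$. Then some $u\in S$ satisfies $[S,u]\le V$ and $[V\cap Z_2(S),u]\ne1$.
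\end{proposition}
\begin{proof}
Let $t\in\Aut_\F(N)$ be induced by a generator of a Cartan subgroup of $X$ normalizing $R$. For some generator $\lambda$ of $\FF_r^\times$, it acts as $\lambda^2$ on $R$ and as $\lambda$ on $[U,R]U'/U'$. It acts as $\lambda^{-1}$ on an abelian subgroup $A\le U$ of order $r$. Weights refer to the power $\sigma$ of $t$ that has weight $-1$ on $A$.

A \emph{tower of height $l$} consists of a subgroup $K\ge UR$ and an extension of $t$ to an $\F$-automorphism of order $r-1$ of $P:=KC$, such that:
\begin{itemize}
\item $[K,C]=1$ and $K\cap C=U'$;
\item $K$ has a $t$-invariant central series $U'=K_0<K_1<\dots<K_l<K=K_l\rtimes A$, with $K_1\le U$ and $K'=K_{l-1}$;
\item each $K_i/K_{i-1}$ is identified with $\FF_r$ so that $t$ acts as $\lambda^i$, and commutation $K_{i+1}/K_i\times A\to K_i/K_{i-1}$ is multiplication.
\end{itemize}
Thus $UR$ is a tower of height $2$. In any tower $|P|=|K'||E:U'|$. For $1\ne u\in A$ we have $u^K=uK'$ and $C_{P/U'}(u)=E/U'$. The group $K/U'$ is directly indecomposable. Indeed, its centre $K_1/K_0$ has order $r$ and lies in its derived subgroup, and each non-central element has at least $r$ conjugates.

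Choose a tower of maximal height $l\le p-2$, allowing all the data to be replaced by their images under a morphism of $\F$. We may assume that $P$ is fully normalized. Put
\[P_1:=N_S(P),\qquad\Delta:=L_P\langle t\rangle,\qquad\Omega:=P/K'C=A\oplus B_0,\]
where $B_0$ is the image of $K_l$.

\smallskip
\emph{Step 1. The group $\Delta$ normalizes $K_0,\dots,K_{l-1}$ and $K_1C$, so it acts on $\Omega$. No $p$-element of $\Delta\setminus\Inn(P)$ maps a non-zero vector of $A\le\Omega$ into $A$.}

If $U'\ne1$, then $P/Z(P)\cong K/U'\times C/Z(C)$. By Lemmas \ref{exp}(1) and \ref{short}(1), $\Delta$ normalizes $KZ_2(C)$, and hence $\gamma_{l+1}(KZ_2(C))=U'$. So in all cases $\Delta$ acts on $\ov P:=P/U'=\ov K\times\ov C$. By the same lemmas it normalizes $\ov KZ(\ov P)$. It therefore normalizes the lower central series of this group, and its centralizer $\ov K_1\ov C$.

Suppose a $p$-element $\delta$ violates the last claim. After multiplying by an inner automorphism, it maps some $1\ne u\in A$ into $\ov AZ(\ov P)$, and so normalizes $E$. Conjugate $\delta$ into $\Aut_S(P)$. We obtain a conjugate of $E$ with a larger normalizer than $E$, which is impossible.

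\smallskip
\emph{Step 2. Suppose that $l\le p-3$, or that $l\ge3$ and $K_l=C_K(K')$ is abelian. Then each $p$-element of $\Delta$ centralizes $B_0$, and maps $u\in A$ to $u+cu\in A\oplus B_0$ for some fixed $c\in\FF_r$.}

We use the fact that additive bijections preserving the multiplication of $\FF_r$, or the determinant on $\FF_r^2$, are semilinear.

Let $l=2$. Then $\Delta$ is semilinear on $\Omega$, so its $p$-elements act as transvections. By Step 1, $A$ is not an axis. If there are at least two axes, then by Dickson's theorem \cite[II.8.27]{Hup} the transvections generate some $\SL_2(r_0)$, with $r_0+1$ axes. Then $r_0<r$, so $r\ge25$ and $r_0\le\sqrt r$. But the $t$-orbits of lines other than $A$ and $B_0$ have length at least $(r-1)/3>\sqrt r+1$. So there is at most one axis. It is $t$-invariant, so it is $B_0$.

Let $3\le l\le p-3$. Comparing weights gives $[K_l,K_2]\le K_0$ and $K_l'\le K_{l-2}$. These inclusions also hold in the remaining case. Hence $K_lC=C_P(K_2/K_0)$ is $\Delta$-invariant, and $\Delta$ preserves the multiplication
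\[B_0\times\Omega/B_0\to K_{l-1}/K_{l-2}.\]
By Lemma \ref{short}(1), a $p$-element centralizes $B_0$ and $\Omega/B_0$. If it maps $u$ to $u+\phi(u)$, then $[A,A]=1$ gives $\phi(u)u'=\phi(u')u$. So $\phi(u)=cu$.

\smallskip
\emph{Step 3. If $\alpha\in\langle t\rangle$ and $[\Delta,\alpha]$ acts on $\Omega$ as a $p$-group, then $\alpha$ extends to an $\F$-automorphism of $P_1$ of the same order.}

The $\Delta$-conjugates of $t$ centralize $K'C/K'$. So $[\Delta,\alpha]$ acts as a $p$-group on $P/K'$, and is therefore a normal $p$-subgroup of $\Delta$. Thus $\alpha$ normalizes $\Aut_S(P)$.

\smallskip
\emph{Step 4. Either $P=S$ or $l=p-2$.}

Suppose not. By Steps 2 and 3, $t$ extends to $P_1$. The constant $c$ embeds $T:=P_1/P\ne1$ in $\FF_r$, with $t$ acting as $\lambda^{l+1}$. This element lies in no proper subfield, so $T=\FF_r$.

Let $K^+$ be generated by $K$ and the elements of $P_1$ of weight $l+1$. Only the weights $0$ and $1$ occur in $K_1C\nrm P_1$. So by Lemma \ref{wt}, $K^+$ covers $T$ and centralizes $C$. Put $Q:=K^+/K'$, and let $W\le Z(Q)$ be the image of $K^+\cap C$.

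We have $[B_0,Q]\le W$. As $2l+1$ is odd, $B_0$ is central in $Q$. As $2(l+1)$ is even, $Q/B_0W$ is abelian. Since $Q=[Q,\sigma]$, we get $Q'=B_0W$, and this is a $t$-quotient of $(A\otimes T)\oplus\bigwedge^2T$. The first summand has weight $l\ne0$. On the second, $t$ has eigenvalues $\lambda^{(l+1)(p^a+p^b)}$ with $a\ne b$. None of these is $1$, because $(p-2)(1+r/p)<r-1$ when $r>p$. Hence $W=1$.

Let $K_{l+1}/K_l$ be a $t$-invariant complement to $A$ in $K^+/K_l$. The factors $K_i/K_{i-1}$ are $t$-irreducible, and so are central in $K^+$. Thus $K^+$ is a tower of height $l+1$, a contradiction.

\smallskip
\emph{Step 5. The proposition holds if $P_1=S$.}

Since $N<S$, Step 4 gives $l\ge3$. Each element of $K'$ has fewer than $|K'|$ conjugates in $P$, so $K'\le V$. Put $j:=1$ if $U'\ne1$, and $j:=2$ otherwise. If $P=S$, then $K_j\le V\cap Z_2(S)$ and $[S,A]\le K'$. Any $1\ne u\in A$ is then as required.

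Assume from now on that $P<S$, so $l=p-2$. Then $\sigma$ is scalar on $\Omega$, and extends to $P_1$ by Step 3. It centralizes $T=P_1/P$, which is faithful on $\Omega$. So $K=[P_1,\sigma]\nrm P_1$. Also $P_1=KC_1$, where $C_1:=C_{P_1}(\sigma)$, and $C=C_1\cap P\nrm P_1$.

Choose $x\in K\setminus K'$ with $[x,P_1]\le K'$. Then $|C_S(x)|\ge|P_1|/|K'|$, so $x\in V$. Hence $B:=C_K(K')>K'$. As $B$ is $t$-invariant, $B/K'$ is a complement to $A$ in $\Omega$. Every element of $B\setminus K'$ has a centralizer of order greater than $|K'C|\ge|E|$, so $B\le V$. We may replace $K_l$ by $B$, and Step 2 then gives $[P_1,K]\le B$.

Since $P_1$ centralizes $K/B$ and $B/K'$, it centralizes $K_0$ and every $K_i/K_{i-1}$. These factors have distinct weights, so $C_1$ centralizes $B$. If $P_1=S$, then again $K_j\le V\cap Z_2(S)$ and $[S,A]\le V$, and we are done.

\smallskip
\emph{Step 6. We have $P_1=S$.}

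Put $H:=BC_1=C_{P_1}(B)=C_{P_1}(K')$. Then $P_1=H\rtimes A$, and $H/C$ is abelian. Let $x\in P_1\setminus H$. Then $[B,x]=K'$, and by Step 2 the conjugates of $x$ meet at least $|T|$ cosets of $K'C$. Hence:
\begin{enumerate}
\item[(i)] $|x^{P_1}|\ge|T||K'|$, and equality implies $[x,C]\le U'$. Equality holds if $x\in A$.
\end{enumerate}
Step 2 also gives:
\begin{enumerate}
\item[(ii)] if $x\in P\setminus H$, then $C_{P_1}(x)\le P$;
\item[(iii)] if $g\in H\setminus P$ and $1\ne u\in A$, then $[g,{}_{p-2}u]\in K_1\setminus K_0$.
\end{enumerate}

Suppose $h\in N_S(P_1)\setminus P_1$. If $K^{h^i}\le H$ for all $0<i<p$, then $h$ cyclically permutes $p$ direct factors of $P_1/\bigcap_iH^{h^i}$, contrary to Lemma \ref{short}(1). So we may assume $K^h\not\le H$. Then $K'=[B,K^h]\le K^h\cap V=B^h$, and hence $H^h=H$.

Choose $1\ne u\in A$ with $u^h=ug$ for some $g\in H$. By (i), $[g,C]\le U'$. So $|C_S(g)|\ge|BC|/|U'|>|E:U'|$, and $g\in V$. Therefore $\langle u,h\rangle$ is metabelian, and $[g,{}_{p-2}u]=1$ by Lemma \ref{exp}(2). By (iii) we have $g\in P$, and by (ii) we have $(AC)^h\le P$.

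Finally, let $b\in B^h$. Then $[b,{}_{p-2}u]=[b,{}_{p-2}u^h]\in(U')^h$. The group $(U')^h$ is central in $P_1$, and is trivial if $U'$ is. So it does not meet $K_1\setminus K_0$, and $b\in P$ by (iii). Thus $P^h=(BAC)^h\le P$, contradicting $h\notin P_1$.
\end{proof}

\section{Transitive Fusion Systems for $p\ge5$}\label{sec:five}

Let $\F$ be a transitive saturated fusion system on $S$, and write $Z_i:=Z_i(S)$. For any $p$, the group $S$ has exponent $p$. Given $1\ne y\in S$ and $1\ne z\in Z_1$, some morphism $C_S(y)\to S$ maps $y$ to $z$. In particular $\Aut_\F(S)$ is transitive on $Z_1\setminus\{1\}$, so $Z_1$ lies in every non-trivial characteristic subgroup of $S$.

For the rest of this section, assume that $p\ge5$ and that $S$ has class at least $3$. Put $q:=|Z_1|$ and $\Lambda_i:=Z_i/Z_{i-1}$.

\begin{lemma}\label{start}
We have $M(S)=S$. If $E$ is natural and $s\in S\setminus E$, then $[E,s]\not\le Z(E)$.
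\end{lemma}
\begin{proof}
Every $\F$-conjugate of $M:=M(S)$ is extremal, so $M$ is weakly closed. Thus $\Aut_\F(M)$ is transitive on $Z(M)\setminus\{1\}$. If $M<S$, then Lemma \ref{hering} gives $|S:M|\ge r^{k-1}=|Z(M):Z_1|$. Then $S$ is extremal, a contradiction.

If $[E,s]\le Z(E)$, then $E=U\times C_E(\tau)$ and $\tau$ extends to $S$, by Lemma \ref{nat}(1). So $S/C_E(\tau)\cong U\rtimes(S/E)$ has class $2$. This contradicts $1\ne[U,S]\le Z_1\le\gamma_3(S)$.
\end{proof}

We shall prove the following statement $\mathrm H(n)$ for every $n\ge1$.
\begin{enumerate}
\item[(a)] $Z_n$ is abelian, and $|\Lambda_k|=q$ for $1\le k\le n$.
\item[(b)] For $1\le k<n$, the subgroup $E_k:=C_S(Z_{k+1}/Z_{k-1})$ is essential of index $q$. The group $L_{E_k}$ normalizes $Z_{k-1}$, and acts on $Z(E_k/Z_{k-1})=Z_{k+1}/Z_{k-1}$ as $\SL_2(q)$ on its natural module.
\item[(c)] $[v,\gamma_{n-k}(S)]Z_{k-1}=Z_k$ whenever $v\in Z_n\setminus Z_{n-1}$ and $1\le k<n$.
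\end{enumerate}
Clearly $\mathrm H(1)$ holds. Assume $\mathrm H(n)$. Any condition below that mentions $E_0$ is to be ignored.

By (b), commutation with any $s\notin E_k$ is a bijection $\Lambda_{k+1}\to\Lambda_k$. Also $E_k\ne E_{k+1}$, since $L_{E_k}$ does not normalize $Z_k$. By (c), if $n\ge2$, then
\begin{equation}\label{orbit}
v^S=vZ_{n-1}\quad\text{and}\quad C_S(v)S'=E_{n-1}\qquad\text{for all }v\in Z_n\setminus Z_{n-1}.
\end{equation}
If $Z_k\le F\nrm S$, then $Z_k$ is $L_F$-invariant if and only if it is $\Aut_\F(F)$-invariant, by the Frattini argument.

\begin{lemma}\label{inv}
Let $F\nrm S$ be essential.
\begin{enumerate}
\item If $1\le k<n$ and $F\ne E_k$, then $Z_k\le F$ and $L_F$ normalizes $Z_k$.
\item If $n\ge2$ and $FE_{n-1}\ne S$, then $L_F$ normalizes $Z_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $F=E_{k-1}$, use (b). Otherwise, $Z_{k-1}$ is an invariant subgroup of $F$, by induction. The group $Z_k$ centralizes $F/Z_{k-1}$ and $Z_{k-1}$, so $Z_k\le F$ as $F$ is centric and radical. If $Z_k$ is not invariant, then $Z(F/Z_{k-1})>\Lambda_k$. So $F$ centralizes some element of $Z_{k+1}\setminus Z_k$ modulo $Z_{k-1}$, and $F\le E_k$. Then $F=E_k$ by Lemma \ref{indep}.

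(2) By Lemma \ref{indep} we have $E_{n-1}\le F$, so $L_F$ normalizes $Z_{n-2}$ by (1). Apply Lemma \ref{cover}(1) in $N_\F(Z_{n-2})/Z_{n-2}$. It shows that $L_F$ normalizes $E_{n-1}$, and hence $Z_n$.
\end{proof}

\begin{lemma}\label{tori}
For each $E\in\{E_1,\dots,E_{n-1}\}$ there is a $p'$-element $\sigma_E\in\Aut_\F(S)$ with the following weights.
\begin{enumerate}
\item On $\Lambda_j$ with $j<n$, the weight is $1$ if $E=E_j$, is $-1$ if $E=E_{j-1}$, and is $0$ otherwise.
\item On $S/E$ the weight is $2$. On $S/E_k$, with $k\le n-2$ and $E_k\ne E$, it is $-|\{j\in\{k-1,k+1\}:E_j=E\}|$.
\end{enumerate}
Moreover, $S$ maps onto the direct product of the groups $S/E$, taken over the distinct subgroups $E$.
\end{lemma}
\begin{proof}
Any two epimorphisms $L_E\to\SL_2(q)$ have the same kernel. Indeed, the quotient by the intersection of their kernels is a perfect central extension of $\mathrm L_2(q)$. Let $\sigma_E$ extend a $p'$-element of $N_{L_E}(\Aut_S(E))$ that maps to $\mathrm{diag}(\omega,\omega^{-1})$. If $L_E$ normalizes $Z_j$ and $Z_{j-1}$, then it centralizes $\Lambda_j$. So (1) follows from Lemma \ref{inv}. Part (2) follows from the embeddings $S/E_k\to\Hom(\Lambda_{k+1},\Lambda_k)$.

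Suppose $E_m\notin\{E_1,\dots,E_{m-1}\}$, and put $D:=E_1\cap\dots\cap E_{m-1}$. Then $\sigma_{E_m}$ has only the weights $0$ and $-1$ on $S/D$, and has weight $2$ on $S/E_m$. So $DE_m=S$, which gives the last claim.
\end{proof}

Let $c$ be the largest order of a centralizer $C_S(y)$ with $y\notin Z_n$. Let $\Y$ be the set of those $y\notin Z_n$ that attain it. Considering $Z_{n+1}$, we see that $c\ge|S|/q^n$.

\begin{lemma}\label{noblock}
Let $y\in\Y$, and let $E\ge C_S(y)$ be an essential subgroup that is not normal in $S$. Then the $L_E$-orbit of $y$ is $y^E$.
\end{lemma}
\begin{proof}
Otherwise $y\notin C$, in the notation of Proposition \ref{block}. By \eqref{cent}, Proposition \ref{tower} applies with $V=Z_n$. So $n\ge2$, and some $u\notin E_1$ satisfies $[S,u]\le Z_n$. If $n=2$, this contradicts Lemma \ref{start} for $E_1$. If $n\ge3$, then the action of $u$ on $Z_3$ commutes with that of $S$. But for $s\in E_1\setminus E_2$ and $v\in Z_3\setminus Z_2$, we have $[v,s,u]\ne1=[v,u,s]$.
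\end{proof}

For $y\in\Y$, define $D_y$ and $W_y$ by
\[D_y/Z_{n-1}:=C_{S/Z_{n-1}}(yZ_{n-1}),\qquad W_y/Z_{n-1}:=Z(D_y/Z_{n-1}).\]
Then $|D_y|\le cq^{n-1}$. Call $y$ \emph{full} if $w^{D_y}=wZ_{n-1}$ for all $w\in W_y\setminus Z_{n-1}$. In that case $|D_y|=cq^{n-1}$, so $|S:D_y|\le q$. Moreover $D_y\not\le E_{n-1}$, and every $w\in W_y\setminus Z_n$ lies in $\Y$ and has $D_w=D_y$.

\begin{lemma}\label{closure}
Let $y\in\Y$ be full, and put $D:=D_y$ and $N:=N_S(D)$. For $1\le k<n$ and $z\in Z_k$, there is $g\in[D,N]\cap\gamma_{n+1-k}(S)$ with $[y,g]\in zZ_{k-1}$. Consequently, every normal subgroup of $S$ that contains $C_S(y)$ contains $D$.
\end{lemma}
\begin{proof}
The first claim gives $D=C_S(y)[D,N]$, which implies the second by nilpotency. For fixed $k$, the elements $z$ for which $g$ exists form a subgroup. Put $\ov W:=W_y/Z_{n-1}$. We use downward induction on $k$.

Let $k=n-1$. Commutation gives an $N$-invariant bilinear map $\langle\ ,\ \rangle\colon\ov W\times D\to\Lambda_{n-1}$. Take $s\in N\setminus D$. Then $\langle\ov y,[f,s]\rangle=\langle\ov y^{s^{-1}}-\ov y,f\rangle$ for $f\in D$. Since $y$ is full, this takes every value.

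Let $k\le n-2$, and suppose there is $s\in D\setminus E_k$. Given $a\in Z_{k+1}$, induction provides $g\in[D,N]\cap\gamma_{n-k}(S)$ with $[y,g]\in aZ_k$. We have $[y,s]\in Z_{n-1}$ and $[Z_{n-1},g]\le Z_{k-1}$. So $y^{gs}\equiv y^{sg}[a,s]$ modulo $Z_{k-1}$. Thus $gsg^{-1}s^{-1}$ serves for $z=[a,s]$, and these elements cover $\Lambda_k$.

It remains to treat $k\le n-2$ with $D=E_k$. Let $H\nrm S$ be the subgroup of $D\cap\gamma_{n-k-1}(S)$ that centralizes $W_y/Z_{k+1}$ and $Z_{n-1}/Z_{k-1}$. We claim that $[v,H]$ covers $\Lambda_{k+1}$ for each $v\in Z_n\setminus Z_{n-1}$.

By (c), $\Lambda_{k+1}$ is spanned by elements $[v,h]$ with $h=[s_1,\dots,s_{n-k-1}]$. By Lemma \ref{tori} and multilinearity, we may take each $s_i$ to lie in all but at most one of the distinct subgroups $E_j$. The map $\Lambda_n\to\Lambda_{k+1}$ induced by $h$ is a signed sum of composites of the maps induced by the $s_i$. If it is non-zero, then the $s_i$ can be matched with the indices $k<j<n$ so that each lies outside the corresponding $E_j$. Hence $h\in\gamma_d(D)$, where $d$ is the number of these $j$ with $E_j\ne D$.

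Now delete the terms $Z_j$ with $E_j=D$ from the series
\[Z_{k-1}<Z_k<\dots<Z_{n-1}<W_y.\]
The remaining series has $d+1$ factors, all centralized by $D$. It still contains $Z_{k-1}$, $Z_{k+1}$ and $Z_{n-1}$. So $h\in H$, and the claim holds.

Each $h\in H$ defines $\xi_h\in\Hom(\ov W,Z_{k+1}/Z_{k-1})$ by commutation, and $h\mapsto\xi_h$ is a homomorphism. Take $s\in S\setminus D$. Let $a$ and $b$ denote the maps $s-1$ on $\ov W$ and on $Z_{k+1}/Z_{k-1}$ respectively. Then $b^2=0$ and $\xi_{[h,s]}=s^{-1}(\xi_hb-a\xi_h)$.

Let $j$ be maximal with $\ov v:=\ov ya^j\ne0$. Then $1\le j\le p-2$. Also $\ov v\in\Lambda_n$, because $s$ fixes $\ov v$ and $y$ is full. The element $g:=[h,{}_{j+1}s]$ lies in $[D,S]\cap\gamma_{n+1-k}(S)$, and
\[\ov y\xi_g=(-1)^j(j+1)\,\ov v\xi_hb.\]
By the claim, these values cover $\Lambda_k$.
\end{proof}

The next result is our converse to \cite[Theorem 3.6]{Gau}.

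\begin{proposition}\label{key}
Every $y\in\Y$ is full. Moreover, there is $\phi\in\Hom_\F(D_y,S)$ normalizing $Z_{n-1}$ such that $D_y\phi$ is a normal essential subgroup and $y\phi\in Z_n$.
\end{proposition}
\begin{proof}
Apply Theorem \ref{ag} to a morphism $C_S(y)\to S$ that takes $y$ into $Z_1$, and stop when the image of $y$ first lies in $Z_n$. We obtain elements $y=y_0,\dots,y_m\in\Y$ and $y_{m+1}\in Z_n$ with $y_{i+1}=y_i\theta_i$. Here either $\theta_i\in\Aut_\F(S)$, or $\theta_i\in L_{F_i}$ for an essential subgroup $F_i\ge C_S(y_i)$. By Lemma \ref{noblock}, we may assume that every $F_i$ is normal in $S$. We prove the result for $y_i$ by downward induction on $i$.

Put $F:=F_m$. Since $L_F$ does not normalize $Z_n$, we have $F\ne E_{n-1}$. By Lemma \ref{inv}, $L_F$ normalizes $Z_{n-1}$, and $FE_{n-1}=S$ if $n\ge2$. By \eqref{orbit}, every $v\in Z_n\setminus Z_{n-1}$ satisfies $FC_S(v)=S$, so $v^F=vZ_{n-1}$. Taking $v=y_{m+1}$ gives $y_m^F=y_mZ_{n-1}$. Thus $|F|=cq^{n-1}$ and $F=D_{y_m}$. Any $w\in W_{y_m}\setminus Z_n$ has $|C_F(w)|\le c$, so $w^F=wZ_{n-1}$. Hence $y_m$ is full, and we take $\phi=\theta_m$.

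Now let $i<m$. The case $\theta_i\in\Aut_\F(S)$ is clear. Otherwise $F_i$ contains $C_S(y_i)\theta_i=C_S(y_{i+1})$, so it contains $D_{y_{i+1}}$ by Lemma \ref{closure}. Therefore $F_i\ne E_{n-1}$, and $\theta_i$ normalizes $Z_{n-1}$. So $D_{y_{i+1}}\theta_i^{-1}\le D_{y_i}$, and equality holds by orders. Both conclusions now pass from $y_{i+1}$ to $y_i$.
\end{proof}

Put $\ov S:=S/Z_{n-1}$ and $\ov\F:=N_\F(Z_{n-1})/Z_{n-1}$. Let $\mathcal D$ be the set of those $D_y$, with $y\in\Y$, that are normal in $S$. By the last proof, $\mathcal D$ is non-empty and its members are essential.

\begin{lemma}\label{strict}
If $D\in\mathcal D$, then $|S:D|=q$ and $\ov D$ is strictly natural in $\ov\F$.
\end{lemma}
\begin{proof}
Let $L$ be the group induced by $L_D$ on $W:=Z(\ov D)$. The group $S/D$ acts faithfully on $W$. By Proposition \ref{key}, every vector is fixed by some Sylow $p$-subgroup of $L$. So $L$ is not a $p$-group. By Lemma \ref{hering} and Corollary \ref{auto}, every non-trivial composition factor of $W$ is a natural $\SL_2(r)$-module, where $r=|S:D|$.

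The group $O_{p'}(L)$ acts by signs on the composition factors, so it is central and $L\cong\SL_2(r)$. Thus $W=U\times C_W(L)$ with $U:=[W,Z(L)]$. If $|U|=r^{2k}$, then $U$ is covered by $r+1$ fixed spaces of order at most $r^k$. So $k=1$, and $\ov D$ is natural. Put $W_0:=C_W(L)$, so that $\Lambda_n=[U,S]\times W_0$. It remains to show that $W_0=1$.

Let $n\ge2$. A generator of a Cartan subgroup of $L$ is induced by some $t\in\Aut_\F(S)$. On $\Lambda_n$, it has order $r-1$ and fixed space $W_0$. As $t$ normalizes $E_{n-1}$, it is semilinear on $\Lambda_n=\FF_q$. If $W_0\ne1$, then $t$ is conjugate to a field automorphism. This gives $r|W_0|=|W_0|^{r-1}$, which is impossible.

Let $n=1$, and take $\beta\in\Aut_\F(S)$ with $D\beta\ne D$. Lemma \ref{start} gives $U\beta\le D$ and $M(S)=S$. So $[U,S]\beta\le W_0$ by Lemma \ref{nat}(3). By transitivity, $Z_1=[U,S]\cup W_0$, and so $W_0=1$.
\end{proof}

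It follows that $c=|S|/q^n$. So every $y\in Z_{n+1}\setminus Z_n$ lies in $\Y$ and has $D_y\in\mathcal D$.

\begin{lemma}\label{unique}
The set $\mathcal D$ has a single member $E_n$, and $Z(\ov{E_n})=\ov{Z_{n+1}}$.
\end{lemma}
\begin{proof}
Otherwise $|\Lambda_{n+1}|>q$, and there are distinct $D_1,D_2\in\mathcal D$. Commutation with any $s\in S$ has a non-trivial kernel as a map $\Lambda_{n+1}\to\Lambda_n$. So $\mathcal D$ covers $S$, and $M(\ov S)=\ov S$ by Lemma \ref{cover}(2).

Put $U_i:=Z(\ov{D_i})$. Lemma \ref{nat}(3) gives $U_2\not\le\ov{D_1}$. But $[\ov{D_1},U_2]\le U_1$. If $n=1$, this contradicts Lemma \ref{start}. If $n\ge2$, then Lemma \ref{nat}(1) gives $\ov{D_1}=U_1$. So $\ov S=U_1U_2$ has order $q^3$, and $S=Z_{n+1}$. Applying Lemma \ref{nat}(1) in $S/Z_{n-2}$, we get $E_{n-1}=Z_n$. This is absurd, as $Z_n$ has index $q^2$.
\end{proof}

Parts (b) and (c) of $\mathrm H(n+1)$ now follow from Lemmas \ref{closure}, \ref{strict} and \ref{unique}, as does $|\Lambda_{n+1}|=q$. One point remains.

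\begin{lemma}
The group $Z_{n+1}$ is abelian.
\end{lemma}
\begin{proof}
The proofs of Lemmas \ref{inv} and \ref{tori} use only (b) and the commutativity of $Z_{n-1}$. So both lemmas now hold with $n+1$ in place of $n$.

Suppose $Z_{n+1}$ is non-abelian. It is the product of two $L_{E_n}$-conjugates of $Z_n$. So it centralizes $Z_{n-1}$ but not $Z_n$. Since $\Aut_\F(S)$ is irreducible on $\Lambda_{n+1}$, we get $C_S(Z_n)\cap Z_{n+1}=Z_n$. Therefore $C_S(Z_n)=Z_n$.

Suppose $E_n\notin\{E_1,\dots,E_{n-1}\}$. Then $\sigma_{E_n}$ centralizes $Z_{n-1}$, and hence $S/C_S(Z_{n-1})$. It has weight $-1$ on $C_S(Z_{n-1})/Z_n\le\Hom(\Lambda_n,Z_{n-1})$. This contradicts its weight $2$ on $S/E_n$. So $E_n=E_k$ for some $k\le n-2$.

By the Three Subgroups Lemma, $[Z_{n+1},Z_n]\le Z_1$. So $\Lambda_{n+1}$ embeds in $\Hom(\Lambda_n,\Lambda_1)$. Thus an automorphism with weights $w_1$ on $\Lambda_1$ and $w_n$ on $\Lambda_n$ has weight $2w_n-w_1$ on $S/E_n=S/E_k$. For $\sigma_{E_{n-1}}$, this weight is $-3$ if $E_{n-1}=E_1$, and $-2$ otherwise. Lemma \ref{tori}(2) then forces $E_{k-1}=E_{k+1}=E_{n-1}\ne E_1$. By the same lemma, $\sigma_{E_1}$ has weight $0$ or $2$ on $S/E_k$. But its weight $2w_n-1$ is odd, a contradiction.
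\end{proof}

\begin{theorem}\label{five}
If $p\ge5$ and $S$ supports a transitive saturated fusion system, then $S$ has class at most $2$.
\end{theorem}
\begin{proof}
Otherwise $\mathrm H(n)$ holds for all $n$. Then $|S|\ge q^n$ for all $n$, which is absurd.
\end{proof}

\section{Transitive Fusion Systems for $p=3$, and the classification}\label{sec:three}

\begin{theorem}\label{three}
If a $3$-group $S$ supports a transitive saturated fusion system $\F$, then $S$ has class at most $2$.
\end{theorem}
\begin{proof}
Suppose not. By Lemma \ref{exp}(3), $S$ has class $3$, so $Z:=Z(S)=\gamma_3(S)$. The identity $[y,b,f]=[y,f,b]^{-1}$ shows that element centralizers are normal in $S$.

As in Proposition \ref{key}, there is an element $y\notin Z$ with $|C_S(y)|$ maximal, and an essential subgroup $E\ge C_S(y)$, such that $L_E$ maps $y$ into $Z$. Then $y\in W:=Z(E)$, so $E=C_S(y)\nrm S$. By maximality, $C_W(s)=Z$ for all $s\in S\setminus E$. Since $W$ is short, $[W,S]\le Z$. Hence $S/E$ is abelian. Let $G$ be $O^{3'}$ of a model for $N_\F(E)$. It does not act on $W$ as a $3$-group.

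Let $W_1\le W$ be any submodule on which $G$ does not act as a $3$-group. All $3$-elements act quadratically, so the group induced on $W_1$ involves $\SL_2(3)$ \cite[3.8.3]{Gor}. Hence some $s\in S\setminus E$ normalizes a $2$-subgroup $R\le G$ with $[R,s]$ acting non-trivially on $W_1$. Take $R$ minimal. Then $R=[R,s]$ and $|R/\Phi(R)|=4$, so $R\cong Q_8$ by Lemma \ref{short}(2).

If $|S:E|=3$, apply this with $W_1=W$, and put $J:=R$. Otherwise, let $J$ be a complement to $E$ in $O_{3,3'}(G)$. By Lemma \ref{spe}, $G/EJ$ is $\mathrm L_2(3^a)$, $\mathrm L_3(4)$ or $\mathrm M_{11}$, and so contains $\Alt(4)$. By Lemma \ref{short}(2), $[W,J]\ne1$. We then choose $R$ and $s$ for $W_1=[W,J]$. In both cases $S$ normalizes $EJ$, and $[W,J,R]$ is a non-trivial $s$-invariant subgroup of $[W,J]$. So it contains some $1\ne z\in Z$.

We show that $R$ centralizes $E'$. Let $\tau$ be the involution of $R$, and put $C:=C_E(\tau)$. By Lemma \ref{short}(2), $C=C_E(R)$. An $R$-invariant subgroup of $Z$ is centralized by $[R,s]=R$, and so lies in $C$. In particular $\gamma_3(E)\le C$. Thus $E'/C_{E'}(\tau)$ is generated by the commutators $[x,f]$ with $x\in E$ and $f\in C$. We have $[f,s]\in C\cap S'$, so $[[f,s],E]$ is an $R$-invariant subgroup of $Z$. Therefore $[x,f,s]=[f,s,x]\in C$. So $s$ centralizes $E'/C_{E'}(\tau)$, and hence so does $R$. This gives $E'\le C$.

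Define $N$ by $N/E'=C_{E/E'}(J)$. By the Frattini argument, $S/N$ is a split extension of the abelian group $E/N$ by the abelian group $S/E$. Among any three elements taken from these two subgroups, two commute. So $S/N$ has class at most $2$ by Lemma \ref{exp}(3), and $z\in N$. As $z\in[W,J]$, we get $z\in E'\le C$. This contradicts $1\ne z\in[W,R]$.
\end{proof}

\begin{theorem}\label{final}
Let $p$ be any prime, and let $\F$ be a transitive saturated fusion system on a finite $p$-group $S$. Then $S$ is elementary abelian, or $S\cong p^{1+2}_+$ and $\F$ appears in Table \ref{tab}. All six systems in the table are transitive.
\end{theorem}
\begin{proof}
Since $S$ has exponent $p$, we may assume that $S$ is non-abelian and $p$ is odd. By Theorems \ref{five} and \ref{three}, $S$ has class $2$. Transitivity gives $Z(O_p(\F))=1$, so $O_p(\F)=1$.

By the Main Theorem of \cite{vB}, $O^{p'}(\F)$ is a direct product of fusion systems on Sylow $p$-subgroups $S_i$ of groups $\mathrm L_3(p^{a_i})$. By Lemma \ref{exp}(1), $\Aut_\F(S)$ permutes the subgroups $S_i'=Z(S_i)$. It is transitive on $Z(S)\setminus\{1\}$, so there is only one factor.

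By \cite[Proposition 4.1]{vB}, either $S\cong p^{1+2}_+$ or $O^{p'}(\F)$ is the fusion system of $\mathrm L_3(p^a)$. Since $\F$ is generated by $O^{p'}(\F)$ and $\Aut_\F(S)$, every element of $S$ is $O^{p'}(\F)$-conjugate into $Z(S)$. This fails for the regular unipotent elements of $\mathrm L_3(p^a)$. So $S\cong p^{1+2}_+$.

By Theorem \ref{ag}, a saturated fusion system on $p^{1+2}_+$ is transitive exactly when all $p+1$ maximal subgroups are essential. These systems can be read off from \cite[Tables 1.1 and 1.2]{RV}.
\end{proof}

\begin{table}[h]
\centering
\begin{tabular}{c|c|c}
$p$&$\Out_\F(S)$&Realized by\\ \hline
$3$&$\mathrm{Dih}(8)$&${}^2\mathrm F_4(2)'$\\
$3$&$\mathrm{SDih}(16)$&$\mathrm J_4$\\
$5$&$4.\mathrm{Sym}(4)$&$\mathrm{Th}$\\
$7$&$6^2:2$&exotic\\
$7$&$\mathrm{Dih}(16)\times3$&exotic\\
$7$&$\mathrm{SDih}(32)\times3$&exotic
\end{tabular}
\caption{The transitive fusion systems on non-abelian $p$-groups.}\label{tab}
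\end{table}

\end{document}
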